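\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rk}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Relative entropy of expanders: short proofs]{Short proofs for the relative entropy of expanders of the harmonic map flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of Deruelle's theorems on the harmonic map flow coming out of a $0$-homogeneous map. Blow-ups and blow-downs subconverge to expanders, and for a generic initial map no two distinct expanders have zero relative entropy. The first result follows from a barrier and an integration by parts. For the second, a monotone energy on spheres replaces Carleman estimates and frequency functions, and an integral equation in $C^1$ replaces weighted Schauder theory. The first proof needs no background expander, and the second works for $C^2$ initial maps.
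\end{abstract}
\maketitle

\section{Introduction}

Let $N\subset\R^m$ be a closed smooth submanifold with second fundamental form $A$. Let $n\geq3$, and write $r=|x|$ and $\Sp=\Sp^{n-1}$. We study the harmonic map flow
\begin{equation}\label{flow}
\partial_tu=\Delta u+\cA(u),\qquad \cA(u):=A(u)(\nabla u,\nabla u),
\end{equation}
for maps $u:\R^n\times(0,\infty)\to N$ with $0$-homogeneous initial value $\varphi(x/r)$, where $\varphi:\Sp\to N$. The rescaled maps $u_\lambda(x,t)=u(\lambda x,\lambda^2t)$ solve the same problem. If $u_\lambda=u$ for all $\lambda>0$, the solution is called \emph{expanding}. Its time-one slice is then an \emph{expander}, a solution of
\begin{equation}\label{exp}
\Delta_fu+\cA(u)=0,\qquad f:=\frac{r^2}{4},\qquad \Delta_f:=\Delta+\frac r2\partial_r ,
\end{equation}
with boundary value $\varphi$ at infinity. Equivariant expanders are studied in \cite{GR,GGM}, where they are shown not to be unique in general. For existence without symmetry see \cite{DL,Li}.

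Equation \eqref{exp} is the Euler--Lagrange equation of the Dirichlet energy for the measure $d\mu=e^fdx$, but this energy is infinite for nonconstant $\varphi$. Following a suggestion of Ilmanen, Deruelle \cite{De} compared two maps with the same boundary value through their \emph{relative entropy}
\[
\Ent(u_2,u_1):=\lim_{R\to\infty}\int_{B_R}\left(|\nabla u_2|^2-|\nabla u_1|^2\right)d\mu .
\]
Related functionals appear in \cite{INS} for networks and in \cite{DS,BW2} for mean curvature flow. The two main results of \cite{De} are, roughly, the following.

\begin{theo}[Ilmanen's conjecture, smooth case]\label{introA}
Along a solution that comes out of $\varphi$ and is regular at infinity, the relative entropy is finite and monotone. The blow-ups and blow-downs of the solution subconverge to expanding solutions coming out of $\varphi$.
\end{theo}

\begin{theo}[Generic uniqueness]\label{introB}
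The boundary values shared by two distinct expanders with zero relative entropy form a set of first category.
\end{theo}

The precise statements are Theorems \ref{mono}, \ref{ilmanen} and \ref{generic}. The last of these includes the codimension one statement of \cite[\S6]{De}. Unlike \cite{De}, we do not assume in Theorem \ref{ilmanen} that an expander exists, and in Theorem \ref{generic} we allow $C^{k,\alpha}$ data with $k\geq2$ instead of $k\geq4$.

In \cite{De}, Theorem \ref{introA} rests on the sharp decay of the difference of two solutions and on Shi-type estimates for its derivatives. We cut off the entropy in self-similar variables. The error term that requires those estimates then never appears, and a non-sharp $C^0$ bound is enough.

For Theorem \ref{introB} we keep the outline due to White \cite{Wh}, which was adapted in \cite{HM,BW1,De,DS}: one discards degenerate solutions by Sard's theorem, and then shows that the entropy has nonzero differential. Each of its three analytic inputs gets a shorter proof.
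\begin{enumerate}
\item \emph{Unique continuation at infinity} has been proved with Carleman estimates and a continuity argument in the weight \cite{De0,De}, and with frequency functions \cite{Be,Kh}. We obtain both the existence and the nonvanishing of the trace at infinity from one differential inequality, \eqref{key}. This is a variant of Kato's method for excluding positive eigenvalues \cite{Ka}.
\item \emph{The differential of the entropy} is computed in \cite{De,DS} from a Gaussian estimate for the difference of two Jacobi fields along different expanders. We subtract a boundary term from the truncated entropy, and this difference drops out.
\item \emph{The Fredholm theory} is developed in \cite{BW1,De} in weighted H\"older spaces, together with a Banach manifold of expanders. We write \eqref{exp} as a compact perturbation of the identity in a $C^1$ space, in the spirit of \cite{JS,DL}, and use only the finite-dimensional Sard theorem.
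\end{enumerate}

No result of \cite{De} is used in the proofs. Besides standard elliptic and parabolic theory and basic functional analysis, we use Aronszajn's theorem \cite{Ar}: a smooth map $w:\R^n\to\R^m$ that locally satisfies $|\Delta w|\leq C(|w|+|\nabla w|)$ and vanishes on an open set vanishes identically. We do not reprove the auxiliary results of \cite{De} that the argument avoids, such as the sharp pointwise asymptotics.

Section \ref{s2} contains the barrier argument, and Section \ref{s3} deduces Theorem \ref{introA}. Section \ref{s4} treats unique continuation at infinity. Theorem \ref{introB} is proved in Section \ref{s5}. For completeness, Section \ref{s6} recovers the application of \cite{De} to non-positively curved targets.

\section{A maximum principle and its consequences}\label{s2}

We extend maps defined on $\Sp$ to $\R^n\setminus\{0\}$ by $0$-homogeneity. We write $S_R=\partial B_R$, and $d\sigma_f=e^fd\sigma$ for the weighted area measure on $S_R$.

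\begin{defn}\label{reg}
A smooth solution $u$ of \eqref{flow} \emph{comes out of} $\varphi$ if $u(x,t)\to\varphi(x)$ as $t\to0$ for every $x\neq0$. It is \emph{regular at infinity} if $|\nabla^ku|\leq C_k(r^2+t)^{-k/2}$ on $\R^n\times(0,\infty)$ for every $k\geq1$.
\end{defn}

\begin{rk}
In \cite[Definition 2.1]{De} these bounds are written on a region $\{r^2>4\lambda t\}$. The proofs there of the boundedness of the entropy and of compactness use them on all of $\R^n\times(0,\infty)$, and we read the hypothesis in that way. If the bounds are known only on $\{r^2>4\lambda t\}$, our proof that the entropy exists and satisfies \eqref{monoformula} is unchanged, but we claim neither boundedness nor compactness.
\end{rk}

For such a solution, \eqref{flow} gives $|\partial_tu|\leq C(r^2+t)^{-1}$, hence $|u-\varphi|\leq Ctr^{-2}$. Therefore $v(x,s):=u(e^{s/2}x,e^s)$ satisfies, on $\R^n\times\R$,
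\begin{equation}\label{resc}
\partial_sv=\Delta_fv+\cA(v),\qquad (1+r)|\nabla v|+r^2|v-\varphi|+|\partial_sv|\leq C.
\end{equation}
Passing from $u$ to $u_\lambda$ translates $s$ by $2\log\lambda$. In particular, $u$ is expanding exactly when $\partial_sv=0$.

Radial Gaussian barriers are standard in this subject (see \cite{De,DS,BW2}). We use
\[
\theta(r):=r^{\frac14-n}e^{-r^2/4}.
\]

\begin{lemma}\label{max}
Let $w:\R^n\times\R\to\R^m$ be smooth. Suppose that, on $\{r\geq1\}$, the function $r^2|w|$ is bounded and
\[
\ip{\partial_sw-\Delta_fw}{w}\leq Kr^{-2}|w|^2 .
\]
Then there is $R_0=R_0(n,K)\geq1$ such that
\[
|w|\leq \frac{\theta(r)}{\theta(R_0)}\,\sup_{S_{R_0}\times\R}|w|\qquad\text{on }\{r\geq R_0\}.
\]
\end{lemma}

\begin{proof}
A direct computation gives
\begin{equation}\label{radial}
\Delta_f\left(r^{-a}e^{-r^2/4}\right)=\left(\frac{a-n}{2}+\frac{a(a-n+2)}{r^2}\right)r^{-a}e^{-r^2/4},
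\end{equation}
and $\Delta_fr^{-1}\leq-\frac12r^{-1}$. So we can choose $R_0$ such that $\theta$ and $e^{-s/4}r^{-1}$ both satisfy the strict inequality $(\partial_s-\Delta_f)b>Kr^{-2}b$ on $\{r\geq R_0\}$. Let $M\theta$ be the claimed bound, and put $b=M\theta+\varepsilon e^{-s/4}r^{-1}$ with $\varepsilon>0$.

Fix $s_0$. On $\{r\geq R_0,\ s\leq s_0\}$ we have $|w|/b\leq C\varepsilon^{-1}e^{s/4}r^{-1}$, and $|w|/b<1$ where $r=R_0$. If $|w|/b$ exceeds $1$ somewhere in this set, it therefore attains a maximum $\gamma>1$ at a point with $r>R_0$. At that point $w\neq0$, and
\[
Kr^{-2}|w|\geq(\partial_s-\Delta_f)|w|\geq\gamma(\partial_s-\Delta_f)b>Kr^{-2}|w|,
\]
which is absurd. Now let $\varepsilon\to0$.
\end{proof}

\begin{coro}\label{decay}
Let $v_1,v_2$ be smooth $N$-valued maps satisfying \eqref{resc} with the same $\varphi$. Then
\[
|v_2-v_1|+|\partial_sv_1|+|\partial_sv_2|\leq C\theta\qquad\text{on }\{r\geq1\},
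\]
where $C$ depends only on $n$, $N$ and the constant in \eqref{resc}.
\end{coro}

\begin{proof}
As in \cite{HM,De}, we use that for $a,b\in N$ the component of $b-a$ normal to $T_aN$ has length at most $C|b-a|^2$. Since $\cA(v_i)$ is normal to $N$ at $v_i$, the difference $w=v_2-v_1$ satisfies
\begin{equation}\label{chord}
|\ip{\cA(v_2)-\cA(v_1)}{w}|\leq C(1+r)^{-2}|w|^2 .
\end{equation}
So Lemma \ref{max} applies to $w$. Next apply it to $v_i(\cdot,s+\delta)-v_i(\cdot,s)$, which is bounded by $C|\delta|$. Divide by $|\delta|$ and let $\delta\to0$.
\end{proof}

\section{The relative entropy}\label{s3}

\begin{prop}\label{ent}
Let $v_1,v_2$ be as in Corollary \ref{decay}. Then $\Ent(v_2(s),v_1(s))$ exists, and its absolute value is bounded in terms of $n$, $N$ and the constant in \eqref{resc}. Moreover, any $N$-valued $v$ satisfying \eqref{resc} obeys
\begin{equation}\label{diss}
\Ent(v(b),v(a))=-2\int_a^b\!\!\int_{\R^n}|\partial_sv|^2\,d\mu\,ds\qquad(a<b).
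\end{equation}
\end{prop}

\begin{proof}
With $w=v_2-v_1$, Green's formula gives
\[
\int_{B_R}\left(|\nabla v_2|^2-|\nabla v_1|^2\right)d\mu=-\int_{B_R}\ip{w}{\Delta_f(v_1+v_2)}\,d\mu+\int_{S_R}\ip{w}{\partial_r(v_1+v_2)}\,d\sigma_f .
\]
By Corollary \ref{decay}, $|w|e^f\leq Cr^{\frac14-n}$ for $r\geq1$, and $\Delta_fv_i=\partial_sv_i-\cA(v_i)=O((1+r)^{-2})$. So the first integral on the right converges absolutely as $R\to\infty$, with a uniform bound. The second is $O(R^{-7/4})$.

Since $\cA(v)\perp\partial_sv$, we also have
\[
\frac{d}{ds}\int_{B_R}|\nabla v|^2d\mu=-2\int_{B_R}|\partial_sv|^2d\mu+2\int_{S_R}\ip{\partial_sv}{\partial_rv}\,d\sigma_f .
\]
The last term is again $O(R^{-7/4})$, uniformly in $s$. Integrate over $[a,b]$ and let $R\to\infty$.
\end{proof}

\begin{theo}[Monotonicity]\label{mono}
Let $u$ and $u_b$ be solutions that come out of $\varphi$ and are regular at infinity, with $u_b$ expanding. Then
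\[
E(t):=\lim_{R\to\infty}t^{1-\frac n2}\int_{B_R}\left(|\nabla u|^2-|\nabla u_b|^2\right)e^{\frac{r^2}{4t}}\,dx
\]
exists and is bounded on $(0,\infty)$, and
\begin{equation}\label{monoformula}
E'(t)=-2t^{1-\frac n2}\int_{\R^n}\Big|\partial_tu+\frac{x}{2t}\cdot\nabla u\Big|^2e^{\frac{r^2}{4t}}\,dx .
\end{equation}
In particular, $E$ has finite limits at $0$ and $\infty$, and it is constant exactly when $u$ is expanding.
\end{theo}

\begin{proof}
By a change of variables, $E(e^s)=\Ent(v(s),u_b(\cdot,1))$. Hence $E$ exists and is bounded, and $E(e^b)-E(e^a)$ is given by \eqref{diss}. The function $s\mapsto\int|\partial_sv|^2d\mu$ is continuous, because $\theta^2e^f$ is integrable at infinity. Differentiating \eqref{diss} gives \eqref{monoformula}.
\end{proof}

\begin{theo}[Ilmanen's conjecture, smooth case]\label{ilmanen}
Let $u$ come out of $\varphi$ and be regular at infinity. Then $(u_\lambda)_{\lambda>0}$ is precompact in $C^\infty_{loc}(\R^n\times(0,\infty))$, and every limit is a solution that comes out of $\varphi$ and is regular at infinity. Every limit along a sequence $\lambda_j\to0$ or $\lambda_j\to\infty$ is expanding.
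\end{theo}

\begin{proof}
The bounds of Definition \ref{reg} and the bound $|u-\varphi|\leq Ctr^{-2}$ are scale invariant, and \eqref{flow} controls the time derivatives. The first assertion therefore follows from the Arzel\`a--Ascoli theorem.

Apply Proposition \ref{ent} to two time translates of $v$. It shows that the left side of \eqref{diss} is bounded independently of $a$ and $b$. Hence
\[
\int_\R\int_{\R^n}|\partial_sv|^2\,d\mu\,ds<\infty .
\]
So if $|s_j|\to\infty$, every limit of $v(\cdot,\cdot+s_j)$ is independent of $s$.
\end{proof}

\section{Unique continuation at infinity}\label{s4}

In this section, a prime denotes $\partial_r$, and $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(\Sp)$. The operators $\nabla_\Sp$ and $\Delta_\Sp$ are those of the unit sphere, and $\nabla^\top=r^{-1}\nabla_\Sp$. We consider smooth maps $w:\R^n\to\R^m$ such that
\begin{equation}\label{hyp}
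\begin{gathered}
|w|\leq \frac{K}{(1+r)^{2}},\qquad \ip{\Delta_fw}{w}\geq-\frac{K|w|^2}{(1+r)^{2}},\\
|\Delta_fw|\leq K\left(\frac{|w|+|w'|}{(1+r)^{2}}+\frac{|\nabla^\top w|}{1+r}\right).
\end{gathered}
\end{equation}
The constants $C$, $C_1$ and $R_1$ below depend only on $n$, $m$ and $K$.

\begin{theo}\label{uc}
Let $w$ satisfy \eqref{hyp}, and put $U=r^ne^{r^2/4}w$. There is $\kappa\in L^2(\Sp,\R^m)$, called the \emph{trace} of $w$, such that
\begin{equation}\label{trace}
\int_{R_1}^\infty r^2\|U'\|^2dr\leq C,\qquad \|\kappa\|\leq C,\qquad \|U(r)-\kappa\|\leq Cr^{-1/2}\quad(r\geq R_1).
\end{equation}
If $\kappa=0$, then $w\equiv0$.
\end{theo}

\begin{proof}
Lemma \ref{max} gives $|w|\leq C\theta$ for $r\geq1$. For $r\geq2$ we have $|\Delta w|\leq C(|w|+r|\nabla w|)$, so the interior gradient estimate on balls of radius $1/r$ gives $|\nabla w|\leq Cr\theta$. Thus
\begin{equation}\label{rough}
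|U|\leq Cr^{1/4},\qquad|\nabla U|\leq Cr^{5/4}\qquad(r\geq2).
\end{equation}
By \eqref{radial} with $a=n$,
\[
r^ne^{r^2/4}\Delta_fw=U''-\Big(\frac r2+\frac{n+1}{r}\Big)U'+\frac{\Delta_\Sp U}{r^2}+\frac{2n}{r^2}U .
\]
The last condition in \eqref{hyp} therefore implies, for $r\geq2$,
\begin{equation}\label{Ueq}
\Big|U''-\frac r2U'+\frac{\Delta_\Sp U}{r^2}\Big|\leq \frac Cr\left(|U|+|U'|\right)+\frac{C}{r^2}|\nabla_\Sp U| .
\end{equation}

\emph{Step 1: the energy.} Let $\Lambda\geq0$ be a parameter. Put $q=\Lambda r^{-1/2}$, and let $p(r)\geq0$ solve $p^2+\frac r2p=q$. Then
\[
p^2\leq q,\qquad p\leq2\Lambda r^{-3/2},\qquad |p'|=\frac{p}{2r}\cdot\frac{p+3r/2}{2p+r/2}\leq\frac{3p}{2r}.
\]
In particular $h(r)=\int_2^rp$ is bounded. Set $W=e^hU$ and
\[
\mathcal R:=W''-\Big(\frac r2+2p\Big)W'+\frac{\Delta_\Sp W}{r^2}+qW=e^h\Big(U''-\frac r2U'+\frac{\Delta_\Sp U}{r^2}\Big)+p'W .
\]
By \eqref{Ueq} and $p^2\leq q$, with $C$ independent of $\Lambda$,
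\[
\|\mathcal R\|^2\leq Cr^{-2}\left(\|W'\|^2+(1+q)\|W\|^2+r^{-2}\|\nabla_\Sp W\|^2\right).
\]
Define
\[
F(r):=r\|W'\|^2+\Lambda r^{1/2}\|W\|^2-r^{-1}\|\nabla_\Sp W\|^2 .
\]
Differentiating and integrating by parts on $\Sp$, we get
\[
F'=(1+r^2+4rp)\|W'\|^2+\frac q2\|W\|^2+r^{-2}\|\nabla_\Sp W\|^2+2r(\mathcal R,W').
\]
Now $2r|(\mathcal R,W')|\leq\frac{r^2}{2}\|W'\|^2+2\|\mathcal R\|^2$. Hence there is $R_1\geq2$, independent of $\Lambda$, such that
\begin{equation}\label{key}
F'\geq\frac{r^2}{2}\|W'\|^2+\Big(\frac{\Lambda}{4\sqrt r}-\frac{C}{r^2}\Big)\|W\|^2\qquad(r\geq R_1).
\end{equation}
We enlarge $R_1$ so that the last coefficient is nonnegative whenever $\Lambda\geq1$.

\emph{Step 2: the trace exists.} Take $\Lambda=0$, so that $W=U$, and let $y(R)=\int_{R_1}^Rr^2\|U'\|^2dr$. By \eqref{rough}, both $|F(R_1)|$ and $\int_{R_1}^\infty r^{-2}\|U\|^2dr$ are at most $C$. Integrating \eqref{key} gives
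\[
y(R)\leq C_1+2F(R)\leq C_1+\frac2Ry'(R).
\]
So $e^{-R^2/4}(y-C_1)$ is nondecreasing. It tends to $0$, because $y$ grows at most polynomially by \eqref{rough}. Hence $y\leq C_1$. By the Cauchy--Schwarz inequality, $\int_r^\infty\|U'\|\leq (C_1/r)^{1/2}$, and \eqref{trace} follows.

\emph{Step 3: the trace determines $w$.} Suppose $\kappa=0$, and let $\Lambda\geq1$. Since $h$ is bounded and $p^2\leq q$,
\[
F\leq C_\Lambda\left(r\|U'\|^2+r^{1/2}\|U\|^2\right).
\]
By \eqref{trace}, the right side tends to $0$ along a sequence $r\to\infty$. But $F$ is nondecreasing by \eqref{key}, so $F\leq0$ on $[R_1,\infty)$. In particular,
\[
\Lambda r^{3/2}\|U(r)\|^2\leq\|\nabla_\Sp U(r)\|^2\qquad(r\geq R_1).
\]
Letting $\Lambda\to\infty$, we find $w=0$ outside $B_{R_1}$. Aronszajn's theorem gives $w\equiv0$.
\end{proof}

\begin{coro}\label{flux}
Let $w$ and $\kappa$ be as in Theorem \ref{uc}. Let $\xi\in C^0(\Sp,\R^m)$ and $\eta_1,\eta_2\in C^1(\R^n,\R^m)$ satisfy $|\xi|+r|\eta_2-\xi|+r|\eta_1'|\leq M$ for $r\geq2$. Then, for $\rho\geq R_1$,
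\[
\left|\int_\rho^{\rho+1}\!\!\int_{S_R}\left(\ip{w'}{\eta_2}-\ip{w}{\eta_1'}\right)d\sigma_f\,dR+\frac12(\kappa,\xi)\right|\leq CM\rho^{-1/2}.
\]
\end{coro}

\begin{proof}
The integral over $S_R$ equals
\[
-\Big(\frac12+\frac n{R^2}\Big)(U,\eta_2)+\frac1R(U',\eta_2)-\frac1R(U,\eta_1'),
\]
evaluated at $r=R$. Now use \eqref{trace}.
\end{proof}

\section{Generic uniqueness}\label{s5}

Let $\varphi\in C^2(\Sp,N)$. An \emph{expander with boundary value $\varphi$} is a smooth solution $u:\R^n\to N$ of \eqref{exp} such that $r|\nabla u|$ is bounded and $u-\varphi\to0$ at infinity. This class contains the spaces of expanders used in \cite{De}.

A \emph{Jacobi field} along $u$ is a smooth field $\eta\in T_uN$ such that, pointwise,
\begin{equation}\label{jac}
\ip{\Delta_f\eta}{\zeta}=\ip{A(u)(\eta,\zeta)}{\Delta_fu}\qquad\text{for all }\zeta\in T_uN .
\end{equation}
We call $u$ \emph{nondegenerate} if no nonzero Jacobi field tends to $0$ at infinity. In the language of \cite[\S5]{De}, every expander lying over a regular value of the boundary map $\Pi$ is nondegenerate.

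\begin{theo}[Generic uniqueness]\label{generic}
Let $k\geq2$, $\alpha\in[0,1)$ and $\cB=C^{k,\alpha}(\Sp,N)$. Let $\Sigma\subset\cB$ be the set of boundary values shared by two distinct expanders $u_1,u_2$ with $\Ent(u_2,u_1)=0$. Let $\Sigma_0\subset\Sigma$ be the subset for which $u_1$ and $u_2$ can be chosen nondegenerate. Then $\Sigma_0$ is contained in a countable union of $C^1$ hypersurfaces of $\cB$, and $\Sigma$ is of first category in $\cB$.
\end{theo}

\subsection{An integral equation}
Let $Y\subset C^1(\R^n,\R^m)$ and $Z\subset C^0(\R^n,\R^m)$ be the Banach spaces defined by the norms
\[
\|z\|_Y=\sup\,(1+r)(|z|+|\nabla z|),\qquad\|g\|_Z=\sup\,(1+r)^2|g| .
\]
Since $n\geq3$, the function $\Gamma_t:=e^{t\Delta}(r^{-2})$ is well defined and comparable to $(r^2+t)^{-1}$.

\begin{lemma}\label{green}
For $g\in Z$, the equation $-\Delta_fz=g$ has a unique weak solution $z=Gg$ of class $C^1$ that tends to $0$ at infinity. It satisfies $|Gg|+|\nabla Gg|\leq C\|g\|_Z(1+r)^{-2}$. The operator $G:Z\to Y$ is compact, and in particular its range is separable.
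\end{lemma}

\begin{proof}
Put $g_t(x)=t^{-1}g(x/\sqrt t)$, so that $|g_t|\leq C\|g\|_Z\Gamma_t$. The Duhamel integral $\int_0^\tau e^{(\tau-t)\Delta}g_t\,dt$ solves the heat equation with source $g_\tau$ and is invariant under parabolic rescaling. Its value $z$ at $\tau=1$ therefore solves $-\Delta_fz=g$. The semigroup property and the bound $|\nabla e^{t\Delta}g|\leq Ct^{-1/2}e^{2t\Delta}|g|$ give
\[
|z|\leq C\|g\|_Z\Gamma_1,\qquad|\nabla z|\leq C\|g\|_Z\int_0^1(1-t)^{-1/2}\,\Gamma_{2-t}\,dt .
\]
This is the stated estimate. Uniqueness follows from the maximum principle. Compactness follows from interior $C^{1,1/2}$ estimates, since the estimate gains one power of $r$ over the norm of $Y$.
\end{proof}

Let $\pi$ be the nearest point projection onto $N$ from a small tubular neighbourhood $\mathcal T$, extended to a smooth compactly supported map of $\R^m$. We extend $A$ by $A=-D^2\pi$, so that $\cA(u)$ is defined for $\R^m$-valued maps. On $\mathcal T$, the map $\pi$ is the gradient of $\frac12(|y|^2-\operatorname{dist}(y,N)^2)$. Hence $\ip{A(\cdot,\cdot)}{\cdot}$ is totally symmetric there.

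Fix a smooth function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $\varphi\in C^2(\Sp,\R^m)$ put $\hat\varphi=\chi(r)\varphi$, and note that $\Delta_f\hat\varphi\in Z$. Define
\[
\cF:Y\times C^2(\Sp,\R^m)\to Y,\qquad\cF(z,\varphi)=z-G\big(\Delta_f\hat\varphi+\cA(\hat\varphi+z)\big).
\]
This map is smooth, because all derivatives of $A$ are bounded. For $u=\hat\varphi+z$ we write $T_u=D_z\cF(z,\varphi)$. It is a compact perturbation of the identity, hence Fredholm of index $0$.

\begin{lemma}\label{dict}
Let $\varphi\in C^2(\Sp,N)$.
\begin{enumerate}
\item[(a)] The expanders with boundary value $\varphi$ are exactly the maps $u=\hat\varphi+z$ with $\cF(z,\varphi)=0$ and $u(\R^n)\subset\mathcal T$. They satisfy $|z|+|\nabla z|+|\partial_ru|\leq C(1+r)^{-2}$.
\item[(b)] Let $u=\hat\varphi+z$ be an expander. If $y\in Y$, $\xi\in C^2(\Sp,T_\varphi N)$ and $D\cF(z,\varphi)(y,\xi)=0$, then $\eta=\hat\xi+y$ is a Jacobi field.
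\item[(c)] Let $w$ be the difference of two expanders with boundary value $\varphi$, or an element of $\ker T_u$ for one such expander. Then $w$ satisfies \eqref{hyp}, and its trace takes values in $T_\varphi N$.
\end{enumerate}
The constant $C$ in \textup{(a)}, and the constant $K$ for a difference in \textup{(c)}, depend only on $n$, $N$ and bounds for $\|\varphi\|_{C^2}$ and the norms $\|z\|_Y$.
\end{lemma}

\begin{proof}
If $u$ is an expander, then $z=u-\hat\varphi$ tends to $0$ and $-\Delta_fz=\Delta_f\hat\varphi+\cA(u)\in Z$. Lemma \ref{green} gives $\cF(z,\varphi)=0$ and the estimate in (a).

Conversely, a zero of $\cF$ gives a solution $u$ of \eqref{exp}, which is smooth by elliptic regularity. Every smooth $u:\R^n\to\mathcal T$ satisfies
\begin{equation}\label{normal}
\Delta_f\big(u-\pi(u)\big)=\big(\Delta_fu+\cA(u)\big)-D\pi(u)\Delta_fu .
\end{equation}
The last term is tangent to $N$ at $\pi(u)$, while $u-\pi(u)$ is normal there. So for a solution of \eqref{exp}, the function $|u-\pi(u)|^2$ is $\Delta_f$-subharmonic. It tends to $0$ at infinity, hence vanishes. This proves (a).

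In (b), the field $\eta$ solves the linearization of \eqref{exp} and is smooth. Differentiating \eqref{normal} along $u+\varepsilon\eta$ gives
\[
\Delta_f(\eta^\perp)=-J,\qquad J:=D\pi(u)\Delta_f\eta-A(u)(\eta,\Delta_fu).
\]
Here $J$ is the $\varepsilon$-derivative of a tangent vector that vanishes at $\varepsilon=0$, so $J\in T_uN$. Thus $|\eta^\perp|^2$ is $\Delta_f$-subharmonic. It tends to $0$ at infinity, so $\eta^\perp=0$ and $J=0$. By the symmetry of $A$, this is \eqref{jac}.

For (c), the first condition in \eqref{hyp} comes from Lemma \ref{green}. The second comes from \eqref{chord} for a difference, and from \eqref{jac} for $w\in\ker T_u$. In the two cases we have, respectively,
\begin{align*}
-\Delta_fw&=\big(A(u_2)-A(u_1)\big)(\nabla u_2,\nabla u_2)+A(u_1)(\nabla u_1+\nabla u_2,\nabla w),\\
-\Delta_fw&=D_wA(u)(\nabla u,\nabla u)+2A(u)(\nabla u,\nabla w).
\end{align*}
Split the gradients into radial and spherical parts. The third condition then follows, because expanders have $\nabla u=O((1+r)^{-1})$ and $\partial_ru=O((1+r)^{-2})$. Finally, the trace is tangent because the normal part of $w$ is $O(|w|^2)$ in the first case and zero in the second.
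\end{proof}

By (a), expanders are time-independent solutions of \eqref{resc}. So Proposition \ref{ent} defines the relative entropy of any two with the same boundary value. By (b), $T_u$ is invertible when $u$ is nondegenerate.

\subsection{First variation of the relative entropy}
Let $u_1\neq u_2$ be expanders with the same boundary value, and suppose that $T_{u_1}$ and $T_{u_2}$ are invertible. By the implicit function theorem and Lemma \ref{dict}(a), they extend to smooth families of expanders $u_i(\varphi)=\hat\varphi+z_i(\varphi)$, for $\varphi$ in an open subset $\cU$ of $C^2(\Sp,N)$. We shrink $\cU$ so that $\varphi$, $z_i$ and $Dz_i$ are bounded on $\cU$, and $w:=u_2(\varphi)-u_1(\varphi)$ is never identically zero. Let $\kappa(\varphi)$ be the trace of $w$.

\begin{prop}\label{var}
The function $e(\varphi)=\Ent(u_2(\varphi),u_1(\varphi))$ is $C^1$ on $\cU$, and
\[
De(\varphi)\xi=-(\kappa(\varphi),\xi).
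\]
The differential of $e|_{\cU\cap\cB}$ vanishes nowhere.
\end{prop}

\begin{proof}
Consider the smooth functions
\[
e_R(\varphi)=\int_{B_R}\left(|\nabla u_2|^2-|\nabla u_1|^2\right)d\mu-2\int_{S_R}\ip{u_1'}{w}\,d\sigma_f .
\]
Since $|w|\leq C\theta$, we have $e_R\to e$ pointwise as $R\to\infty$. Let $\eta_i=Du_i(\varphi)\xi$. This field is tangent to $N$ along $u_i$, so $\ip{\Delta_fu_i}{\eta_i}=0$. Green's formula gives
\begin{align*}
De_R(\varphi)\xi&=2\int_{S_R}\left(\ip{u_2'}{\eta_2}-\ip{u_1'}{\eta_1}-\ip{\eta_1'}{w}-\ip{u_1'}{\eta_2-\eta_1}\right)d\sigma_f\\
&=2\int_{S_R}\left(\ip{w'}{\eta_2}-\ip{w}{\eta_1'}\right)d\sigma_f .
\end{align*}
We have $\|\eta_i-\hat\xi\|_Y\leq C\|\xi\|_{C^2}$, and \eqref{hyp} holds with a single $K$ on $\cU$. By Corollary \ref{flux}, the differentials of $\int_\rho^{\rho+1}e_R\,dR$ converge uniformly on $\cU$ to $-(\kappa(\varphi),\cdot)$ as $\rho\to\infty$. This proves the first assertion.

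By Theorem \ref{uc} and Lemma \ref{dict}(c), $\kappa(\varphi)$ is a nonzero element of $L^2(\Sp,T_\varphi N)$. For $\varphi\in\cB$, the space
\[
\Xi_\varphi:=\{D\pi(\varphi)\zeta:\ \zeta\in C^\infty(\Sp,\R^m)\}\subset T_\varphi\cB
\]
is dense in $L^2(\Sp,T_\varphi N)$. So $De(\varphi)$ does not vanish on it.
\end{proof}

\subsection{Degenerate expanders}
For $j\geq1$, let $\mathcal D_j$ be the set of $\varphi\in\cB$ that admit an expander $u=\hat\varphi+z$ with $\|z\|_Y\leq j$ and $T_u$ not invertible. Exhausting by such sets is a standard way to handle the lack of compactness.

\begin{prop}\label{sard}
Each $\mathcal D_j$ is closed and nowhere dense in $\cB$.
\end{prop}

\begin{proof}
The compactness of $G$ has the following consequence.
\begin{itemize}
\item[$(*)$] If $\varphi_i\to\varphi$ in $C^2$ and $\hat\varphi_i+z_i$ are expanders with $\|z_i\|_Y\leq j$, then a subsequence of $(z_i)$ converges in $Y$ to some $z$ for which $\hat\varphi+z$ is an expander.
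\end{itemize}
Since invertibility is an open condition, $\mathcal D_j$ is closed.

Fix $\varphi\in\cB$. We claim that at every expander $u=\hat\varphi+z$,
\begin{equation}\label{onto}
T_u(Y)+D_\varphi\cF(\Xi_\varphi)=Y .
\end{equation}
Let $d=\dim\ker T_u=\operatorname{codim}T_u(Y)$. Let $\Xi_0$ be the space of $\xi\in\Xi_\varphi$ with $D_\varphi\cF(\xi)\in T_u(Y)$. For $\xi\in\Xi_0$, Lemma \ref{dict}(b) provides a Jacobi field $\eta\in\hat\xi+Y$. Let $w\in\ker T_u$ have trace $\kappa$. The right side of \eqref{jac} is symmetric in $\eta$ and $\zeta$, so
\[
\int_{S_R}\left(\ip{w'}{\eta}-\ip{w}{\eta'}\right)d\sigma_f=\int_{B_R}\left(\ip{\Delta_fw}{\eta}-\ip{w}{\Delta_f\eta}\right)d\mu=0 .
\]
Corollary \ref{flux} gives $(\kappa,\xi)=0$. By Theorem \ref{uc}, these traces $\kappa$ form a $d$-dimensional subspace of $L^2(\Sp,T_\varphi N)$. Since $\Xi_\varphi$ is dense, $\Xi_0$ has codimension at least $d$ in $\Xi_\varphi$. As $\Xi_\varphi/\Xi_0$ injects into the $d$-dimensional space $Y/T_u(Y)$, the claim follows.

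By $(*)$, the set $\mathcal K$ of $z$ with $\|z\|_Y\leq j$ for which $\hat\varphi+z$ is an expander is compact. By \eqref{onto} and the openness of surjectivity, there is a finite-dimensional space $L\subset C^\infty(\Sp,\R^m)$ such that
\[
(z,\zeta)\mapsto\cF\big(z,\pi(\varphi+\zeta)\big)
\]
is a submersion on an open neighbourhood of $\mathcal K\times\{0\}$ in $Y\times L$. Its zero set $\mathcal M$ in this neighbourhood is a smooth manifold of dimension $\dim L$. It is second countable, because it lies in $G(Z)\times L$. At a regular point of the projection $\mathcal M\to L$, the operator $D_z\cF$ is onto, hence invertible.

By Sard's theorem, this projection has regular values $\zeta_i\to0$. Put $\varphi_i=\pi(\varphi+\zeta_i)$, so that $\varphi_i\to\varphi$ in $\cB$. By $(*)$, for large $i$, every expander $\hat\varphi_i+z$ with $\|z\|_Y\leq j$ has $(z,\zeta_i)\in\mathcal M$. Hence $\varphi_i\notin\mathcal D_j$, and $\mathcal D_j$ has empty interior.
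\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Consider the triples $(z_1,z_2,\varphi)$ for which $u_i=\hat\varphi+z_i$ are distinct expanders with $T_{u_1}$ and $T_{u_2}$ invertible. They form a subset of the separable metric space $G(Z)\times G(Z)\times C^2(\Sp,N)$. By the uniqueness part of the implicit function theorem, this subset is locally the graph of a pair of families as in Proposition \ref{var}. So countably many such graphs cover it.

For each of them, $\{\varphi\in\cU\cap\cB:e(\varphi)=0\}$ is a $C^1$ hypersurface of $\cB$ by Proposition \ref{var}. In particular it is nowhere dense. These hypersurfaces cover $\Sigma_0$. Together with the nowhere dense sets $\mathcal D_j$, they cover $\Sigma$.
\end{proof}

\section{Non-positively curved targets}\label{s6}

The following is \cite[Theorem 1.2]{De}, proved there by a continuity method. We deduce self-similarity from uniqueness, as Li \cite{Li} does for targets that are regular balls, and we claim no novelty for this route.

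\begin{theo}
Suppose that $N$ has non-positive sectional curvature and that $\varphi\in C^\infty(\Sp,N)$. Then exactly one solution comes out of $\varphi$ and is regular at infinity, and this solution is expanding.
\end{theo}

\begin{proof}
\emph{Existence.} The sphere $\Sp$ is simply connected and the universal cover $\tilde N$ is contractible. So there is a smooth map $\psi:\R^n\to N$ equal to $\varphi$ on $\{r\geq1\}$. The flow $u$ starting from $\psi$ exists as long as its gradient stays bounded. By the Bochner formula \cite{ES} and Kato's inequality, $|\nabla u|$ is a subsolution of the heat equation. Hence $u$ exists for all time, and
\[
|\nabla u|\leq e^{t\Delta}|\nabla\psi|\leq Ce^{t\Delta}(r^{-1})\leq C(r^2+t)^{-1/2}.
\]
Apply local parabolic estimates at the scale $(r^2+t)^{1/2}$, up to the initial time when $t\leq r^2$. They give the bounds of Definition \ref{reg} wherever $r^2+t$ is large, and then $|u-\varphi|\leq Ctr^{-2}$ for large $r$. A subsequential limit of $u_\lambda$ as $\lambda\to\infty$ is the required solution.

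\emph{Uniqueness.} Two such solutions satisfy $|u_1-u_2|\leq Ctr^{-2}$. The region $\{r^2\geq C't\}$ is connected. So for large $C'$ we can choose lifts of $u_1$ and $u_2$ to $\tilde N$ whose distance $d$ is at most $Ctr^{-2}$ in this region. The gradient bounds give $d\leq C$ elsewhere. Hence $d^2\leq Ct\,\Gamma_t$.

The squared distance is smooth and convex on $\tilde N\times\tilde N$, so $d^2$ is a bounded subsolution of the heat equation. The maximum principle, started at time $t_0$, gives $d^2\leq Ct_0\Gamma_t$ for $t\geq t_0$. Letting $t_0\to0$, we obtain $u_1=u_2$. In particular $u_\lambda=u$ for all $\lambda$.
\end{proof}

\end{document}
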